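\documentclass[notitlepage, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\qle}{\sqsubseteq}
\newcommand{\qlt}{\sqsubset}
\newcommand{\nqle}{\not\sqsubseteq}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
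\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Lbar}{{\bar L}}
\def\phi{\varphi}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1:} \emph{#2}\quad}

\begin{document}

\title{On the uniqueness of smallest covers\\ of profinite and compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if every profinite group has a smallest cover in a given class of profinite groups, then this cover is unique. For the embedding property we describe all I-covers, and we extend existence and uniqueness to compact groups.
\end{abstract}

\section*{Introduction}

Haran and Lubotzky \cite[Theorem~1.12]{HL} showed that every profinite group has a smallest embedding cover. Chatzidakis \cite[Theorem~2.7]{Ch} proved its uniqueness by model theory, and Lee \cite{Lee} extended both results to sorted profinite groups. Haran \cite[Theorem~4.7]{Ha} found a group theoretic proof of the uniqueness. This note shows that the uniqueness does not depend on the embedding property at all.

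To state the results we fix some conventions. Groups are compact and Hausdorff, subgroups are closed, homomorphisms are continuous, and classes of groups are closed under isomorphism. An epimorphism $\pi\colon H\onto G$ is a \textbf{cover} of $G$, and $G$ is then an \textbf{image} of $H$. The cover is \textbf{proper} if $\Ker\pi\ne1$. It \textbf{dominates} $\pi'\colon H'\onto G$ if $\pi=\pi'\circ\psi$ for some $\psi\colon H\onto H'$; we call such $\psi$ a map \textbf{over $G$}. Uniqueness of a cover always means uniqueness up to an isomorphism over $G$.

Let $\calS$ be a class of groups. An \textbf{$\calS$-cover} is a cover $M\onto G$ with $M\in\calS$. An \textbf{I-cover} is a cover of $G$ dominated by all $\calS$-covers of $G$. A \textbf{smallest $\calS$-cover} is a cover with both properties. We prove the following.

\begin{itemize}
\item[(1)] \emph{Existence implies uniqueness} (Theorem~\ref{main}). Let $\calS$ be an arbitrary class of profinite groups. If every image of a member of $\calS$ has a smallest $\calS$-cover, then these covers are unique. This happens exactly when $\calS$ is defined by the solvability of some class of indecomposable embedding problems.

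\item[(2)] \emph{An intrinsic description of all I-covers} for the class of profinite groups with the embedding property (Theorems~\ref{finite images} and~\ref{all I}). In \cite{Ha} the fundamental I-covers are characterized, in terms of the finite images of a smallest embedding cover. We treat arbitrary covers and determine these finite images as well.

\item[(3)] \emph{Uniqueness for compact groups} (Theorem~\ref{compact main} and Corollary~\ref{C cover}). Every compact group has a unique smallest embedding cover. Here the finite groups in the definition of the embedding property may be replaced by the Lie groups, or by any set of compact groups.
\end{itemize}

The hypotheses of (1) cannot be dropped: the existence of a smallest $\calS$-cover of a single group does not imply its uniqueness, and (1) is false for compact groups (Section~\ref{examples}).

The main step is Proposition~\ref{atom}. It implies that an I-cover $H\onto G$ of profinite groups remains an I-cover when $G$ is replaced by an intermediate group with finite kernel over $G$. This allows us to compare two smallest covers layer by layer.

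The layers are the fundaments of \cite{fund}, and the plan of comparing them is that of \cite{Ha}. We prove what we need about them, and do not use their cohomological classification. There are also model theoretic precedents, due to Shelah. If a countable stable theory has prime models over all sets, then they are unique, while for general theories this fails \cite{Sh79}. Condition (b) of Theorem~\ref{all I} is a group theoretic counterpart of the characterization of prime models in \cite{Sh72}, and our invariant quotients play the role of the normal sets of that theory. Our classes need not be axiomatizable, and no model theory is used.

\section{Preliminaries}

We use the following standard facts (see \cite{HM}). A compact group is the inverse limit of its Lie quotients. The subgroups of a compact Lie group satisfy the descending chain condition. A connected compact Lie group $K$ is the almost direct product of the torus $Z(K)^0$ and $[K,K]$, and $K/Z(K)$ is a finite direct product of simple groups. A reader interested only in profinite groups may read `finite' for `Lie'.

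\begin{Notation}
For quotients $X=H/N$ and $Y=H/N'$ of a group $H$ we write $X\qle Y$ if $N'\le N$, and put
$$X\vee Y=H/(N\cap N'),\qquad X\wedge Y=H/NN'.$$
The quotients of $H$ thus form a complete lattice. If $X\qle Y$, then $Y\onto X$ denotes the canonical map and $[X,Y]$ the interval. A given epimorphism $H\onto G$ identifies $G$ with a quotient of $H$. When we work over $G$, joins are taken in $[G,H]$, so that the empty join is $G$.

A \textbf{tower} from $G$ to $H$ is an increasing family $(H_\lambda)_{\lambda\le\mu}$, indexed by ordinals, with $H_0=G$, $H_\mu=H$, and $H_\lambda=\bigvee_{\kappa<\lambda}H_\kappa$ for limit $\lambda$. Its \textbf{steps} are the maps $H_{\lambda+1}\onto H_\lambda$.
\end{Notation}

\begin{Remark}\label{lattice}
(a) The lattice is modular. So $Z\mapsto X\vee Z$ maps $[X\wedge Y,Y]$ isomorphically onto $[X,X\vee Y]$, with inverse $W\mapsto W\wedge Y$. Moreover, $X\vee Y=X\times_{X\wedge Y}Y$.

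(b) The join of a directed family $(Y_i)$ is its inverse limit, and $X\wedge\bigvee Y_i=\bigvee(X\wedge Y_i)$, by compactness. Hence a Lie quotient below $\bigvee Y_i$ lies below some $Y_i$.

(c) Call a cover $X\onto Y$ \textbf{small} if its kernel is a Lie group. Equivalently, $X=Y\vee B_0$ for a Lie quotient $B_0$ of $X$. In this case, given $G\qle Y$, put $B=G\vee B_0$ and $A=Y\wedge B$. Then $X=Y\times_AB$, and $A,B$ are small over $G$.
\end{Remark}

Two covers of a group $A$ are \textbf{disjoint} if no proper cover of $A$ is dominated by both. (In the language of \cite{Ha}, their cartesian square is compact.)

\begin{Lemma}\label{disjoint}
Let $X\onto A$ and $Y\onto A$ be disjoint.
\begin{itemize}
\item[(a)] Epimorphisms $M\onto X$ and $M\onto Y$ that induce the same map onto $A$ define an epimorphism $M\onto X\times_AY$.
\item[(b)] If $A\qle Z\qle X$, then the quotients $X$ and $Y\vee Z$ of $X\times_AY$ are disjoint over $Z$.
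\end{itemize}
\end{Lemma}

\begin{proof}
(a) As quotients of $M$, the groups $X,Y$ satisfy $X\wedge Y=A$.

(b) Let $W\in[Z,Y\vee Z]$ be dominated by $X$ over $Z$. Then $W\wedge Y$ is dominated over $A$ by both $X$ and $Y$, so it is $A$. By modularity, $W=Z\vee(W\wedge Y)=Z$.
\end{proof}

A cover $X\onto G$ is \textbf{indecomposable} if $[G,X]$ has exactly two elements. It is then small, and it is disjoint from every cover of $G$ that does not dominate it.

Fix a cover $H\onto G$. An \textbf{atom} over $G$ is an $X\in[G,H]$ such that $X\onto G$ is indecomposable. A \textbf{copy} of a cover $\xi$ of $G$ is an $X\in[G,H]$ such that $X\onto G$ is isomorphic to $\xi$. A family in $[G,H]$ is \textbf{independent} if $H$ maps onto its fiber product over $G$; equivalently, each member meets the join of the others in $G$. This property is of finite character. We denote by $\xi^{(\nu)}$ the $\nu$-fold fiber power of $\xi$. Thus $H$ dominates $\xi^{(\nu)}$ if and only if it has $\nu$ independent copies of $\xi$.

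\begin{Remark}\label{bases}
(a) On the set of atoms over $G$, the dependence relation $X\qle\bigvee\calX$ has the exchange property, by Remark~\ref{lattice}(a), and finite character, by Remark~\ref{lattice}(b). So, as in linear algebra, an independent subset of a set $\calX$ of atoms extends to a maximal one, a \textbf{basis} of $\calX$. Every basis has join $\bigvee\calX$, and its cardinality depends only on this join. For indecomposable $\xi$ let $d_\xi(H)$ be the cardinality of a basis of the set of copies of $\xi$ in $H$. Then $H$ dominates $\xi^{(\nu)}$ if and only if $\nu\le d_\xi(H)$.

(b) If $S$ is a join of atoms over $G$, then so is every $Z\in[G,S]$. Indeed, let $T$ be the join of a maximal family of atoms of $S$ that is independent together with $Z$. Then $Z\wedge T=G$ and $Z\vee T=S$. So $[G,Z]\isom[T,S]$, and $S$ is a join of atoms over $T$.
\end{Remark}

\begin{Definition}
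Let $H\onto G$ be a cover.

(a) Its \textbf{fundament series} (cf.\ \cite{fund}) is defined as follows: $G_0=G$, the group $G_{\lambda+1}$ is the join of all atoms of $H$ over $G_\lambda$, and at limit ordinals we take joins. The cover is \textbf{fundamental} if $G_1=H$.

(b) A quotient $Y\in[G,H]$ is \textbf{invariant} over $G$ if for every $Z\in[G,Y]$ all copies of $Z\onto G$ in $H$ lie below $Y$.
\end{Definition}

\begin{Lemma}\label{invariant}
Let $H\onto G$ be a cover with fundament series $(G_\lambda)$.
\begin{itemize}
\item[(a)] If $Y$ is invariant over $G$ and $T\in[G,H]$, then $Y$ and $T$ are disjoint over $Y\wedge T$.
\item[(b)] Every $G_\lambda$ is invariant over $G$.
\item[(c)] If $H$ is profinite, then $G_\omega=H$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) A member of $[Y\wedge T,T]$ that is dominated by $Y$ over $Y\wedge T$ lies below $Y$, by invariance.

(b) Assume that $G_\lambda$ is invariant. Let $Z\in[G,G_{\lambda+1}]$ and let $Z'$ be a copy of $Z$. An isomorphism $Z\isom Z'$ over $G$ carries $Z\wedge G_\lambda$ to $Z'\wedge G_\lambda$. By Remarks~\ref{bases}(b) and~\ref{lattice}(a), $Z$ is a join of atoms over $Z\wedge G_\lambda$. Hence $Z'$ is a join of atoms over $Z'\wedge G_\lambda$, whence $Z'\qle G_{\lambda+1}$. At limit ordinals use Remark~\ref{lattice}(b).

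(c) Let $B$ be a finite quotient of $H$. If $B\nqle G_n$, then $B$ has an atom over $B\wedge G_n$, and it lies below $G_{n+1}$. So $B\wedge G_n$ increases strictly until it reaches $B$.
\end{proof}

For profinite groups, parts (b) and (c) of the next lemma are a form of \cite[Corollary~8.10]{fund}.

\begin{Lemma}\label{compare}
Let $S\onto G$ be fundamental. Let $(\xi_i)_{i<\mu}$ be indecomposable covers of $G$ such that every atom of $S$ is a copy of one of them. Let $S_i$ be the join of all copies in $S$ of the $\xi_j$ with $j<i$.
\begin{itemize}
\item[(a)] $S_{i+1}\onto G$ is the fiber product of $S_i\onto G$ and a power $\xi_i^{(\nu_i)}$ disjoint from it.
\item[(b)] If a cover $M\onto G$ satisfies $d_\xi(M)\ge d_\xi(S)$ for all indecomposable $\xi$, then it dominates $S\onto G$.
\item[(c)] If $S'\onto G$ is fundamental and $d_\xi(S')=d_\xi(S)$ for all indecomposable $\xi$, then $S'\isom S$ over $G$.
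\end{itemize}
\end{Lemma}

\begin{proof}
(a) Two distinct isomorphic atoms of $S$ belong to a basis of the set of all atoms, and $S$ is the fiber product of this basis. So an automorphism of $S$ over $G$ interchanges them. It preserves $S_i$. Hence every copy of an atom of $S_i$ lies below $S_i$, and by Remark~\ref{bases}(b), $S_i$ is invariant in $S$ over $G$. Now take a maximal family of copies of $\xi_i$ that is independent together with $S_i$, and apply Lemma~\ref{invariant}(a) to its join. By Remark~\ref{bases}(a), applied over $S_i$, all such maximal families have the same cardinality $\nu_i$.

(b) $M$ dominates every $\xi_i^{(\nu_i)}$. So, by (a) and Lemma~\ref{disjoint}(a), every $M\onto S_i$ over $G$ lifts to $M\onto S_{i+1}$. Conclude by transfinite induction.

(c) We may assume that the family $(\xi_i)$ serves $S'$ as well; define $S_i'$ and $\nu_i'$ accordingly. Suppose that an isomorphism $S_i\isom S_i'$ over $G$ is given. Then $\xi_i^{(\nu_i)}$ is dominated by $S'$ and disjoint from $S_i'$. Hence $\nu_i\le\nu_i'$, by Lemma~\ref{disjoint}(a). By symmetry $\nu_i=\nu'_i$, so the isomorphism lifts to $S_{i+1}\isom S'_{i+1}$. Again conclude by induction.
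\end{proof}

\section{$\calS$-covers and I-covers}

Fix a class $\calS$ of groups. I-covers are understood with respect to $\calS$.

\begin{Remark}\label{trivial}
(a) A cover dominated by an I-cover is an I-cover.

(b) If the steps of a tower from $G$ to $H$ are I-covers, then so is $H\onto G$. Indeed, an $\calS$-cover of $G$ lifts along the tower step by step.

(c) If $B\onto A$ is an I-cover and $Y\onto A$ is disjoint from it, then $Y\times_AB\onto Y$ is an I-cover. This follows from Lemma~\ref{disjoint}(a).
\end{Remark}

\begin{Definition}
(a) $\calS$ is \textbf{admissible} if every group that has an $\calS$-cover has a smallest one.

(b) An I-cover $H\onto G$ is \textbf{strong} if $H\onto Z$ is an I-cover for all $Z\in[G,H]$. The class $\calS$ is \textbf{constructive} if every $G\notin\calS$ that has an $\calS$-cover has a proper strong I-cover.

(c) A group $M$ \textbf{solves} a class $\calA$ of epimorphisms if for every $\alpha\colon B\onto A$ in $\calA$, every $\phi\colon M\onto A$ dominates $\alpha$. The class $\calA$ is \textbf{hereditary} if together with $B\onto A$ it contains $B\onto Z$ whenever $A\qle Z\qlt B$. Every class of indecomposable epimorphisms is hereditary.

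(d) Let $\calC$ be any class of groups. A group $M$ has the \textbf{$\calC$-embedding property} if it solves all $B\onto A$ such that $B\in\calC$ is an image of $M$. Covers by such groups are \textbf{$\calC$-embedding covers}. For profinite $M$ and the class $\calC$ of finite groups these are the usual \textbf{embedding property} and \textbf{embedding covers}.
\end{Definition}

The next lemma and construction adapt the existence proof of \cite{HL}.

\begin{Lemma}\label{constructive}
Let $\calS$ consist of all the compact groups, or of all the profinite groups, that
\begin{itemize}
\item[(a)] solve a given hereditary class; or
\item[(b)] have the $\calC$-embedding property, for a given $\calC$.
\end{itemize}
Then $\calS$ is constructive.
\end{Lemma}

\begin{proof}
Let $G\notin\calS$ have an $\calS$-cover. In both cases there are $\alpha\colon B\onto A$ and $\phi\colon G\onto A$ such that $\phi$ does not dominate $\alpha$, and
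\begin{itemize}
\item[($*$)] if $M\in\calS$ has $G$ as an image and $Z\in[A,B]$, then every $M\onto Z$ dominates $B\onto Z$.
\end{itemize}
By Zorn's lemma there is a maximal pair $(A',\phi')$, where $A'\in[A,B]$ and $\phi'\colon G\onto A'$ lifts $\phi$. Replace $(A,\phi)$ by it. Then $A\ne B$, and $\phi,\alpha$ are disjoint. Put $H=G\times_AB$. Every member of $[G,H]$ is of the form $G\vee Z$ with $Z\in[A,B]$, and $H=(G\vee Z)\times_ZB$. By ($*$) and Lemma~\ref{disjoint}, $H\onto G\vee Z$ is an I-cover.
\end{proof}

\begin{Construction}\label{tower}
Let $\calS$ be constructive and let $M\onto G$ be an $\calS$-cover. We build a tower of quotients $E_\lambda$ of $M$, starting from $E_0=G$. If $E_\lambda\notin\calS$, choose a proper strong I-cover of $E_\lambda$. It is dominated by $M\onto E_\lambda$; let $E_{\lambda+1}$ be a copy of it. As the quotients of $M$ form a set, we reach some $E_\mu\in\calS$. By Remark~\ref{trivial}(b), $E_\mu\onto G$ is a smallest $\calS$-cover. In particular, $\calS$ is admissible.
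\end{Construction}

\begin{Remark}\label{some cover}
If the isomorphism types in $\calC$ form a set, then every group $G$ has a $\calC$-embedding cover. Indeed, let $\kappa$ be an infinite regular cardinal such that every $B\in\calC$ has fewer than $\kappa$ quotients. Put $H_0=G$. Let $H_{\lambda+1}$ be the fiber product over $H_\lambda$ of the groups $H_\lambda\times_AB$, for all $B\in\calC$ (up to isomorphism), all $A\qle B$, and all $H_\lambda\onto A$. Take inverse limits at limit ordinals. For such $A$, every $H_\kappa\onto A$ factors through some $H_\lambda$ with $\lambda<\kappa$, by Remark~\ref{lattice}(b). Hence it dominates $B\onto A$.
\end{Remark}

\section{Change of the base}

\begin{Lemma}\label{exchange}
Let $\xi\colon X\onto G$ be indecomposable. If $\xi^{(\nu)}\colon S\onto G$ is an I-cover, then so is each coordinate projection $S\onto X$.
\end{Lemma}

\begin{proof}
Let $M\onto X$ be an $\calS$-cover. Then $M\onto X\onto G$ dominates $\xi^{(\nu)}$, so $d_\xi(M)\ge\nu$. Therefore the given copy $X$ of $\xi$ in $M$ belongs to an independent family of $\nu$ copies. This family defines an epimorphism $M\onto S$ over $X$.
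\end{proof}

\begin{Proposition}\label{atom}
Let $\calS$ be admissible. If $H\onto G$ is an I-cover and $X$ is an atom of $H$ over $G$, then $H\onto X$ is an I-cover.
\end{Proposition}

\begin{proof}
If $G$ has no $\calS$-cover, then neither has $X$, and there is nothing to prove. Otherwise let $E\onto G$ be a smallest $\calS$-cover. Let $\xi$ be the cover $X\onto G$ and let $S$ be the join of all copies of $\xi$ in $E$. By Remark~\ref{trivial}(a), $S\onto G$ is an I-cover.

As $\calS$ is admissible, $S$ has a smallest $\calS$-cover $P\onto S$. It is dominated by $E\onto S$, so we may assume that $S\qle P\qle E$. In particular, every copy of $\xi$ in $P$ lies below $S$.

Since $P\onto G$ is an $\calS$-cover, there is $\theta\colon P\onto H$ over $G$. The composition of $\theta$ with $H\onto X$ defines a copy of $\xi$ in $P$. Hence it factors as
$$P\onto S\overset{\rho}{\onto}X.$$
Extending this copy to a basis of the set of copies of $\xi$, we identify $S\onto G$ with a power of $\xi$ and $\rho$ with a coordinate projection. By Lemma~\ref{exchange}, $\rho$ is an I-cover. So is $P\onto S$, and hence so is the composition $P\onto X$. The latter dominates $H\onto X$, by means of $\theta$.
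\end{proof}

\begin{Definition}
$\calS$ is \textbf{homogeneous} if for every I-cover $H\onto G$ and every $Z\in[G,H]$ that is small over $G$, the map $H\onto Z$ is an I-cover.
\end{Definition}

Induction on the order of the kernel of $Z\onto G$ gives:

\begin{Corollary}\label{homogeneous}
An admissible class of profinite groups is homogeneous. \qed
\end{Corollary}

The restriction to small $Z$ is needed, even for the embedding property (\cite[Example~5.4]{Ha}). For invariant quotients we have the following substitute.

\begin{Proposition}\label{powers}
Let $\calS$ be homogeneous, let $H\onto G$ be an I-cover, and let $Y\in[G,H]$ be invariant over $G$. Let $\xi\colon X\onto Y$ be small. If $H\onto Y$ dominates $\xi^{(\nu)}$, then $\xi^{(\nu)}$ is an I-cover.
\end{Proposition}

\begin{proof}
Write $X=Y\times_AB$ with $A$ small over $G$ (Remark~\ref{lattice}(c)). Let $T\onto A$ be the $\nu$-fold fiber power of $B\onto A$. Then $\xi^{(\nu)}$ is the projection $Y\times_AT\onto Y$. So we may regard $T$ as a quotient of $H$ with $Y\wedge T=A$. By homogeneity, $H\onto A$ is an I-cover, and hence so is $T\onto A$. By Lemma~\ref{invariant}(a), $Y$ and $T$ are disjoint over $A$. Now apply Remark~\ref{trivial}(c).
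\end{proof}

\section{Uniqueness of a smallest cover}

\begin{Proposition}\label{series}
Let $\calS$ be homogeneous. Let $E\onto G$ and $E'\onto G$ be smallest $\calS$-covers, with fundament series $(G_\lambda)$ and $(G'_\lambda)$. Then there are compatible isomorphisms $G_\lambda\isom G'_\lambda$ over $G$, for all $\lambda$.
\end{Proposition}

\begin{proof}
It suffices to lift a given isomorphism $G_\lambda\isom G'_\lambda$ over $G$ to the next terms. Use it to identify both groups with one group $Y$. Let $\xi$ be an indecomposable cover of $Y$ and put $\nu=d_\xi(E)$. By Lemma~\ref{invariant}(b) and Proposition~\ref{powers}, $\xi^{(\nu)}$ is an I-cover. So it is dominated by the $\calS$-cover $E'\onto Y$, that is, $d_\xi(E)\le d_\xi(E')$. By symmetry,
$$d_\xi(G_{\lambda+1})=d_\xi(E)=d_\xi(E')=d_\xi(G'_{\lambda+1}).$$
By Lemma~\ref{compare}(c), $G_{\lambda+1}\isom G'_{\lambda+1}$ over $Y$.
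\end{proof}

\begin{Theorem}\label{main}
Let $\calS$ be a class of profinite groups. The following are equivalent:
\begin{itemize}
\item[(a)] Every image of a member of $\calS$ has a smallest $\calS$-cover.
\item[(b)] Every image of a member of $\calS$ has a unique smallest $\calS$-cover.
\item[(c)] There is a class $\calA$ of indecomposable epimorphisms of profinite groups such that $\calS$ consists of the profinite groups that solve $\calA$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): By Corollary~\ref{homogeneous}, Proposition~\ref{series} applies. Take $\lambda=\omega$ and use Lemma~\ref{invariant}(c).

(b) $\Rightarrow$ (c): Let $\calA$ be the class of all indecomposable I-covers of profinite groups. The members of $\calS$ solve $\calA$, by definition. A profinite group $G\notin\calS$ has a cover $\alpha\in\calA$: if $G$ has an $\calS$-cover, take an atom of the smallest one, and otherwise take $G\times C_2\onto G$. The identity map of $G$ does not dominate $\alpha$, so $G$ does not solve $\calA$.

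(c) $\Rightarrow$ (a): Lemma~\ref{constructive} and Construction~\ref{tower}.
\end{proof}

By Lemma~\ref{constructive}(b), the groups with the embedding property satisfy (a); this gives \cite[Theorem~4.7]{Ha}. For the class of projective groups we recover the classical uniqueness of the universal Frattini cover. By (c), an intersection of classes that satisfy the theorem satisfies it too.

\begin{Theorem}\label{general I}
Let $\calS$ be an admissible class of profinite groups. Let $\pi\colon H\onto G$ be a cover of profinite groups, with fundament series $(G_n)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\pi$ is an I-cover.
\item[(b)] Every $G_{n+1}\onto G_n$ is an I-cover.
\item[(c)] There is a tower from $G$ to $H$ whose steps are indecomposable I-covers.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Apply Proposition~\ref{powers} with $Y=G_n$, and then Lemma~\ref{compare}(b).

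(b) $\Rightarrow$ (c): By Lemma~\ref{compare}(a) and Remark~\ref{trivial}(a),(c), there is a tower from $G_n$ to $G_{n+1}$ whose steps are I-covers of the form $\eta^{(\nu)}$, with $\eta$ indecomposable and $\nu$ a cardinal. Let $Z_\beta$ be the join of the first $\beta$ factors of such a step, for $\beta\le\nu$. Let $\beta<\nu$ and let $M\onto Z_\beta$ be an $\calS$-cover. Then $d_\eta(M)\ge\nu>|\beta|$, so $M$ has a copy of $\eta$ that is not below $Z_\beta$. Thus $Z_{\beta+1}\onto Z_\beta$ is an I-cover.

(c) $\Rightarrow$ (a): Remark~\ref{trivial}(b).
\end{proof}

\section{I-covers for the embedding property}

In this section all groups are profinite, and $\calS$ is the class of groups with the embedding property. As in \cite{Ha}, $\calE_f(G)$ denotes the class of finite images of the smallest embedding cover of $G$. We describe it, and the I-covers of $G$, by means of the crowns of Gasch\"utz \cite{Ga} and the crown-based powers of Dalla Volta and Lucchini \cite{DL}.

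\begin{Definition}
A finite group $L$ is \textbf{primitive monolithic} if it has a unique minimal normal subgroup $V$, and $V$ is non-abelian or has a complement. Put $\Lbar=L/V$. The centralizer of $V$ in $L$ is $1$ if $V$ is non-abelian, and $V$ otherwise. For a cardinal $k\ge1$, the \textbf{crown-based power} $L_k$ is the $k$-fold fiber power of $L$ over $\Lbar$.

A \textbf{lift} of $\phi\colon H\onto\Lbar$ is an epimorphism $H\onto L$ that induces $\phi$. If $\phi$ has a lift, the join of all copies of $L\onto\Lbar$ in $H$ is the \textbf{crown} of $H$ defined by $(L,\phi)$. It is isomorphic over $\Lbar$ to some $L_k$.
\end{Definition}

\begin{Remark}\label{crowns}
(a) Let $C$ be a crown as above. Every $Z\in[\Lbar,C]$ is a join of copies of $L\onto\Lbar$. By Remark~\ref{bases}(b) it suffices to see this for an atom $Z$. If $V$ is non-abelian, the normal subgroups of $L_k$ inside $V^k$ are products of coordinates. If $V$ is abelian, then $L_k=V^k\rtimes\Lbar$, and every simple quotient module of $V^k$ is isomorphic to $V$. In both cases the assertion follows.

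(b) Let $X\onto Y$ be indecomposable, with kernel $V$. If it splits, or if $V$ is non-abelian, then $X=Y\times_\Lbar L$ for some primitive monolithic $L$ and some $Y\onto\Lbar$. Indeed, take $L=X/C_X(V)$ if $V$ is non-abelian, and $L=V\rtimes(Y/C_Y(V))$ otherwise.
\end{Remark}

\begin{Lemma}\label{one side}
Let $H=Y\times_AB$, where $\alpha\colon B\onto A$ is indecomposable and not dominated by $Y\onto A$. Let $L$ be primitive monolithic and let $\phi\colon H\onto\Lbar$. If some lift $\psi$ of $\phi$ does not factor through $Y$, then all lifts of $\phi$ factor through $B$.
\end{Lemma}

\begin{proof}
Let $K$ be the kernel of $H\onto Y$ and $N$ the kernel of $\beta\colon H\onto B$. They commute, and $K$ is a minimal normal subgroup of $H$. So $\psi$ maps $K$ isomorphically onto $V$, and $\psi(N)$ centralizes $V$. Hence $\phi(KN)=1$, that is, $\phi$ factors through $A$. Suppose that a lift $\psi'$ satisfies $\psi'(N)\ne1$. Then $\psi'(N)=V$. We obtain a contradiction by constructing an epimorphism $Y\onto B$ over $A$.

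\step{Case I}{$V$ is non-abelian.}
Then $\psi(N)=1$, and $\psi$ induces an isomorphism $B\isom A\times_\Lbar L$ over $A$. As $\psi'(K)$ centralizes $\psi'(N)=V$, it is trivial. So $\psi'$ induces a map $Y\to A\times_\Lbar L$ over $A$. It is surjective, because $\psi'(N)=V$.

\step{Case II}{$V$ is abelian.}
Write $L=V\rtimes\Lbar$, $\psi=(c,\phi)$, and $\psi'=(c',\phi)$, with cocycles $c,c'\colon H\to V$. Their restrictions to $KN$ are $H$-equivariant homomorphisms, and $c|_K$ is an isomorphism. So $c'|_K=e\circ c|_K$ for some $e\in\End_H(V)$. Put $d=-c$ if $c(N)\ne0$, and $d=-c+c'-e\circ c$ otherwise. Then $d$ is a cocycle with $d|_K=-c|_K$ and $d(N)=V$.

Let $\iota=\beta\circ(c|_K)^{-1}\colon V\to\Ker\alpha$. Then $h\mapsto\iota(d(h))\beta(h)$ is a homomorphism $H\to B$ over $A$. It is trivial on $K$ and maps $N$ onto $\Ker\alpha$. So it induces an epimorphism $Y\onto B$ over $A$.
\end{proof}

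\begin{Lemma}\label{necessary}
Let $E\onto G$ be the smallest embedding cover.
\begin{itemize}
\item[(a)] A finite crown-based power that is an image of $E$ is an image of $G$.
\item[(b)] If $C\nqle G$ is a crown of $E$, then $C$ is countably based and $C\wedge G$ is finite.
\end{itemize}
\end{Lemma}

\begin{proof}
If a group $Y$ does not have the embedding property, there is an indecomposable $B\onto A$, with $B$ a finite image of $Y$, that is not dominated by some $Y\onto A$. Then $Y\times_AB\onto Y$ is an indecomposable, hence strong, I-cover (superbasic, in the terminology of \cite{Ha}). So in Construction~\ref{tower} we may take $E_{\lambda+1}=E_\lambda\times_{A_\lambda}B_\lambda$ of this form.

(a) Let $L_k$ be an image of $E_{\lambda+1}$. The $k$ resulting maps onto $L$ are lifts of the same map. By Lemma~\ref{one side}, they all factor through $E_\lambda$ or they all factor through $B_\lambda$. In both cases $L_k$ is an image of $E_\lambda$. Conclude by induction, using Remark~\ref{lattice}(b) at limit ordinals.

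(b) Let $(L,\phi)$ define $C$, and let $\Psi_\lambda$ be the set of lifts of $\phi$ that factor through $E_\lambda$. These sets form a continuous increasing chain. It is not constant, since $C\nqle G$. Whenever $\Psi_{\lambda+1}\ne\Psi_\lambda$, all members of $\Psi_{\lambda+1}$ factor through $B_\lambda$, by Lemma~\ref{one side}. Thus the set of all lifts is the union of a chain of finite sets, and so it is countable. Moreover, for such $\lambda$, Remark~\ref{crowns}(a) gives $C\wedge G\qle C\wedge E_{\lambda+1}\qle B_\lambda$.
\end{proof}

\begin{Theorem}\label{finite images}
$\calE_f(G)$ consists of the images of those finite groups $B$ for which
\begin{itemize}
\item[(a)] $B$ is a subdirect product of finite images of $G$; and
\item[(b)] every crown-based power that is an image of $B$ is an image of $G$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $E\onto G$ be the smallest embedding cover. Let $E'$ be the join of those finite quotients of $E$ that are images of $G$. Then $G\qle E'$. Every finite image $D$ of $E'$ is an image of a finite quotient $B$ of $E$ that satisfies (a). Given $D\onto A$ and $E'\onto A$, the embedding property of $E$ gives $E\onto B$ over $A$. By (a), this map factors through $E'$. Hence $E'$ has the embedding property, and so $E$ is an image of $E'$. Thus every member of $\calE_f(G)$ is an image of such a $B$. By Lemma~\ref{necessary}(a), $B$ satisfies (b).

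Conversely, let $B$ satisfy (a) and (b), say, $B=B_1\vee\dots\vee B_r$, where the $B_i$ are images of $G$. Let $A\qle B$ be maximal such that there is an epimorphism $E\onto A$, and fix one. Suppose that $B_i\nqle A$ for some $i$. Put $A_0=A\wedge B_i$, let $D_0$ be an atom of $B_i$ over $A_0$, and put $D=A\vee D_0$. Then $D\onto A$ is indecomposable and is not dominated by $E\onto A$. Put
$$H=E\times_AD=E\times_{A_0}D_0.$$
As $D_0$ is an image of $E$, the map $E\onto A_0$ dominates $D_0\onto A_0$. Hence $H\onto E$ splits. By Remark~\ref{crowns}(b), $H$ has a crown $C\isom L_k$ with $\Lbar\qle E$ and $C\nqle E$. By Lemma~\ref{one side}, $C\qle D$. So $k$ is finite and, by (b), $L_k$ is an image of $E$. By the embedding property, $E$ has $k$ independent copies of $L\onto\Lbar$. Their join is $C$, so $C\qle E$, a contradiction. Therefore $A=B$.
\end{proof}

\begin{Theorem}\label{all I}
A cover $H\onto G$ is an I-cover if and only if
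\begin{itemize}
\item[(a)] every finite image of $H$ belongs to $\calE_f(G)$; and
\item[(b)] for every crown $C\nqle G$ of $H$, the group $C$ is countably based and $C\wedge G$ is finite.
\end{itemize}
In particular, the smallest embedding cover of $G$ is the only embedding cover of $G$ that satisfies (a) and (b).
\end{Theorem}

\begin{proof}
An I-cover is a quotient of the smallest embedding cover $E$, and each of its crowns lies below a crown of $E$. So (a) holds, and (b) follows from Lemma~\ref{necessary}(b).

Conversely, assume (a) and (b). Let $Y$ be a term of the fundament series of $H\onto G$ and let $M\onto Y$ be an embedding cover. By (a), every finite image of $H$ is an image of $M$. Let $\xi\colon X\onto Y$ be indecomposable, with kernel $V$, and suppose that $H$ dominates $\xi^{(\nu)}$, where $\nu\ge1$. By Lemma~\ref{compare}(b), Lemma~\ref{invariant}(c), and Remark~\ref{trivial}(b), it suffices to show that $M$ dominates $\xi^{(\nu)}$.

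\step{Case I}{$\xi$ splits or $V$ is non-abelian.}
Write $X=Y\times_\Lbar L$ and let $C$ be the corresponding crown of $H$. All copies of $\xi$ in $H$ lie below $Y\vee C$, and there is a copy $L'\nqle Y$ of $L\onto\Lbar$. So (b) applies to $C$.

We claim that $A=C\wedge Y$ is finite. Put $G^+=G\vee\Lbar\qle Y$. Let $L''\qle Y$ be a copy of $L\onto\Lbar$. If $L''\nqle G^+$, then $G^+\vee L''$ and $G^+\vee L'$ are both isomorphic to $G^+\times_\Lbar L$ over $G^+$, contrary to the invariance of $Y$. So $A\qle C\wedge G^+$, by Remark~\ref{crowns}(a). The kernel of $C\wedge G^+\onto C\wedge G$ is an image of the finite kernel of $G^+\onto G$. As $C\wedge G$ is finite, the claim follows.

Thus $C$ is the join of an increasing sequence of finite quotients that starts with $A$. All of them are images of $M$, so $M\onto A$ dominates $C\onto A$. Moreover, $C$ and $Y$ are disjoint over $A$. Indeed, if $A\qlt W\qle C$, then $W$ has a copy of $L\onto\Lbar$ that is not below $A$, while $Y$ has none. By Lemma~\ref{disjoint}(a), $M$ dominates $Y\vee C\onto Y$, and hence also $\xi^{(\nu)}$.

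\step{Case II}{$V$ is abelian and $\xi$ does not split.}
Write $X=Y\times_AB$ with $B$ finite. As $\xi$ does not split, $Y\onto A$ does not dominate the indecomposable $B\onto A$. As $B$ is an image of $M$, Lemma~\ref{disjoint}(a) shows that $M$ dominates $\xi$.

Let $\sigma\colon V\rtimes Y\onto Y$ be the projection. The map $(x,x')\mapsto(x,(x'x^{-1},\xi(x)))$ is an isomorphism $X\times_YX\isom X\times_Y(V\rtimes Y)$ over the first factor. So $\xi^{(\nu)}$ is the fiber product of $\xi$ and $\sigma^{(\nu')}$, where $1+\nu'=\nu$. By Case~I, $M$ dominates $\sigma^{(\nu')}$. This split cover does not dominate $\xi$, so the two are disjoint. Hence $M$ dominates $\xi^{(\nu)}$.
\end{proof}

\section{Compact groups}

For compact groups the fundament series need not exhaust a cover, because a torus has no maximal subgroup. We therefore need a second kind of building block. Let $K^*$ denote the group of homomorphisms from a group $K$ to the circle. A cover of $G$ is \textbf{toral} if it is isomorphic to $T\rtimes G\onto G$, where $T$ is a torus and $T^*\otimes\Q$ is a simple $\Q G$-module. This module is the \textbf{type} of the cover.

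\begin{Lemma}\label{tori}
\begin{itemize}
\item[(a)] If a small cover dominates no indecomposable cover, then its kernel is a torus.
\item[(b)] If the kernel $T$ of $X\onto G$ is a torus, then $X$ has a finite normal subgroup $F\le T$ such that $X/F\onto G$ is a fiber product of toral covers.
\item[(c)] Let $\xi$ be toral. Then $\xi$ is dominated by every toral cover of the same type, and by every proper cover that is dominated by a power of $\xi$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If the kernel $K$ is not a torus, then either $K/K^0$ is finite and non-trivial, or $K$ is connected and $K/Z(K)$ is a non-trivial finite product of simple groups. In both cases the cover dominates a proper cover with only finitely many intermediate groups, and hence an indecomposable one.

(b) We first show that $X/T[n]\onto G$ splits for some $n$, where $T[n]$ is the $n$-torsion of $T$. By Remark~\ref{lattice}(c) we may assume here that $X$ is a Lie group. By Maschke's theorem, $Z(X^0)^0$ is the almost direct product of $T$ and a torus $T'$ normal in $X$. Put $R=T'[X^0,X^0]$. Then $X^0=TR$ and $T\cap R$ is finite. The group $X/R$ is an extension of the finite group $\Gamma=X/X^0$ by a torus. Its cohomology class is killed by $|\Gamma|$, so it comes from the $|\Gamma|$-torsion of this torus. Hence a finite subgroup of $X/R$ maps onto $\Gamma$. Its preimage $D$ in $X$ satisfies $DT=X$, and $D\cap T$ is finite. Take $n=|D\cap T|$.

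Finally, $(T/T[n])^*$ has a submodule of finite index that is a direct sum of rationally simple lattices. Its annihilator gives $F$.

(c) Let $T=\Ker\xi$. Each of the covers in question is of the form $T'\rtimes G$, where $T'$ is connected abelian and $T^*\otimes\Q$ embeds into $(T')^*\otimes\Q$. Clearing denominators, we embed $T^*$ into $(T')^*$. Now dualize.
\end{proof}

\begin{Remark}\label{toral bases}
Let $H\onto G$ have kernel $K$. A toral member of $[G,H]$ determines a simple submodule of $K^*\otimes\Q$. By Pontryagin duality, a family of toral members is independent if and only if the sum of these submodules is direct. Hence, for toral $\xi$, all maximal independent families of copies of $\xi$ have the same cardinality $d_\xi(H)$. Thus Lemma~\ref{exchange} holds for toral $\xi$, with the same proof.
\end{Remark}

\begin{Proposition}\label{compact homogeneous}
A constructive class is homogeneous.
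\end{Proposition}

\begin{proof}
Let $H\onto G$ be an I-cover and let $Z\in[G,H]$ be small over $G$, with $Z\ne G$. It suffices to find $X$ such that $G\qlt X\qle Z$ and $H\onto X$ is an I-cover. Indeed, by the descending chain condition in the kernel of $Z\onto G$, finitely many such steps lead to $Z$.

If $Z$ has an atom over $G$, use Proposition~\ref{atom}. Suppose that it has none. We may assume that $G$ has an $\calS$-cover and, by Remark~\ref{trivial}(a), that $H=E_\mu$, where $(E_\lambda)_{\lambda\le\mu}$ is the tower of Construction~\ref{tower}. By Remark~\ref{lattice}(b) there is $\beta$ such that $Z\wedge E_\beta=G\ne Z\wedge E_{\beta+1}$. By Lemma~\ref{tori}(a),(b) there is a toral $\xi\colon X\onto G$ with $X\qle Z\wedge E_{\beta+1}$.

Choose inductively a maximal independent family $\calB_\lambda$ of copies of $\xi$ in $E_\lambda$, so that the families increase and $X\in\calB_{\beta+1}$. Let $S_\lambda$ be the join of $\calB_\lambda$, let $R_\lambda$ be the join of $\calB_\mu\smallsetminus\calB_\lambda$, and put $S=S_\mu=S_\lambda\times_GR_\lambda$.

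We claim that $E_\lambda$ and $S$ are disjoint over $S_\lambda$. Let $S_\lambda\qlt W\qle S$. Then $W\wedge R_\lambda\ne G$. By Lemma~\ref{tori}(c), $W$ has a copy of $\xi$ that meets $S_\lambda$ in $G$. By the maximality of $\calB_\lambda$, the group $E_\lambda$ has no such copy. So it does not dominate $W$ over $S_\lambda$, and the claim follows.

By the claim for $\lambda+1$ and Lemma~\ref{disjoint}(b), $E_{\lambda+1}$ and $S\vee E_\lambda$ are disjoint over $A=S_{\lambda+1}\vee E_\lambda$. As $E_{\lambda+1}\onto E_\lambda$ is strong, $E_{\lambda+1}\onto A$ is an I-cover. By Remark~\ref{trivial}(c), so is $S\vee E_{\lambda+1}\onto S\vee E_\lambda$. Hence $H\onto S$ is an I-cover. By Remark~\ref{toral bases}, so is $S\onto X$. Therefore $H\onto X$ is an I-cover.
\end{proof}

\begin{Theorem}\label{compact main}
Let $\calS$ be a constructive class of compact groups, for instance the class of groups that solve a hereditary class of epimorphisms. Then every image of a member of $\calS$ has a unique smallest $\calS$-cover.
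\end{Theorem}

\begin{proof}
Existence is Construction~\ref{tower}. Let $E\onto G$ and $E'\onto G$ be smallest $\calS$-covers. By Proposition~\ref{compact homogeneous}, $\calS$ is homogeneous. We build an isomorphism in three parts.

\step{Part A}{Atoms.}
Both fundament series eventually become constant. By Proposition~\ref{series} we may identify their final terms with one group $Y$. It is invariant over $G$ in both $E$ and $E'$, and neither has an atom over $Y$. By Lemma~\ref{tori}(a), the kernel $K$ of $E\onto Y$ is an inverse limit of tori. So it is connected and abelian, and similarly for $E'$.

\step{Part B}{Tori.}
Choose toral covers $\xi_j$ of $Y$, one of each type. Proposition~\ref{powers}, applied to $E$ and to $E'$, gives $d_{\xi_j}(E)=d_{\xi_j}(E')$. For each $j$ choose a maximal independent family of copies of $\xi_j$ in $E$. The union of these families is independent, by Remark~\ref{toral bases}; let $S$ be its join. Define $S'\qle E'$ in the same way. Then $S\isom S'$ over $Y$.

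By Lemma~\ref{tori}(b),(c), the copies of the $\xi_j$ span $K^*\otimes\Q$. By maximality, so do the chosen ones. Hence the kernel of $E\onto S$ has a torsion character group, that is, it is profinite. The same holds for $E'\onto S'$.

\step{Part C}{The remaining profinite kernel.}
By Zorn's lemma, lift $S\isom S'$ to a maximal isomorphism $Z\isom Z'$, where $Z\in[S,E]$ and $Z'\in[S',E']$. Suppose that $Z\ne E$. By Part~B, $E$ has an atom $X$ over $Z$ with finite kernel. The cover $X\onto Z$ does not split, because the kernel of $X\onto Y$ is connected. Write $X=Z\times_AB$ with $A,B$ small over $G$. Then $B\onto A$ is indecomposable, and it is an I-cover, by homogeneity. It is not dominated by $Z\onto A$, since $X\onto Z$ does not split. By Remark~\ref{trivial}(c), $X\onto Z$ is an I-cover. So it is dominated by $E'\onto Z'\isom Z$, contrary to maximality. Thus $Z=E$ and, by symmetry, $Z'=E'$.
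\end{proof}

Together with Lemma~\ref{constructive}(b) and Remark~\ref{some cover} this gives:

\begin{Corollary}\label{C cover}
Let $\calC$ be any class of compact groups whose isomorphism types form a set, such as the Lie groups or the groups of weight less than a given cardinal. Then every compact group has a unique smallest $\calC$-embedding cover. \qed
\end{Corollary}

If $G$ and the members of $\calC$ are profinite, then so is the group in Remark~\ref{some cover}, and hence so is the smallest $\calC$-embedding cover of $G$.

\section{Examples}\label{examples}

We show that three natural strengthenings of our results are false.

\begin{Example}
\emph{Existence for one group does not imply uniqueness for that group.} Let $\calS$ be the class of profinite groups that have $C_4^\N$ as an image. The groups $C_4^\N$ and $C_4^\N\times C_2$ are images of each other, so both are smallest $\calS$-covers of the trivial group. They are not isomorphic: only in the first one is every involution a square.
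\end{Example}

\begin{Example}
\emph{For compact groups, admissibility does not imply uniqueness.} Let $S_3$ act on the diagonal torus $T$ of $\mathrm{SU}(3)$ by permuting the coordinates. Let $\calS$ be the class of compact groups that solve $\alpha\colon T\rtimes S_3\onto S_3$.

We show that every compact group $G$ has a smallest $\calS$-cover. All automorphisms of $S_3$ are inner, so whether $\phi\colon G\onto S_3$ dominates $\alpha$ depends only on $\Ker\phi$. Among those $\phi$ that do not, choose one for each kernel, and let $\Phi$ be the resulting set. Let $T_\phi$ be $T$ with $G$ acting through $\phi$, and put
$$E=\Big(\prod_{\phi\in\Phi}T_\phi\Big)\rtimes G.$$
Every $E\onto S_3$ factors through $G$, so $E\in\calS$.

Let $M\onto G$ be an $\calS$-cover with kernel $K$. Each $\phi\in\Phi$ lifts to $\psi_\phi\colon M\onto T\rtimes S_3$. The invariant subgroup $\psi_\phi(K)$ of $T$ is finite or equal to $T$. If it were finite, of order $n$, then the composition of $\psi_\phi$ with $(t,s)\mapsto(t^n,s)$ would factor through $G$, and $\phi$ would dominate $\alpha$. So $\psi_\phi(K)=T$, and $M$ has a copy of $T_\phi\rtimes G\onto G$. These toral covers have distinct types, so the copies are independent. Thus $M$ dominates $E\onto G$, as claimed.

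For $G=S_3$ we get $E=T\rtimes S_3$. Its center $F$ consists of the three scalar matrices. The group $E'=E/F$ maps onto $E/T[3]\isom E$ over $S_3$. Hence $E'\in\calS$, and $E'\onto S_3$ is a smallest $\calS$-cover too. But the center of $E'$ is trivial, so $E'\not\isom E$.
\end{Example}

\begin{Example}
\emph{Embedding covers that dominate each other need not be isomorphic.} Let $F$ be the free profinite group of rank $\aleph_1$, and let $E$ be the smallest embedding cover of $G=F\times C_2$. The group $F$ has the embedding property and maps onto $G$. So $E$ and $F$ are embedding covers of the trivial group that dominate each other.

Let $\phi\colon E\onto C_2$ be induced by the second projection of $G$. It has a lift $E\onto S_3$. No lift factors through $G$, since $S_3$ has trivial center. By Theorem~\ref{all I}, $\phi$ has only countably many lifts. On the other hand, every $F\onto C_2$ has uncountably many lifts to $S_3$. Hence $E\not\isom F$.
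\end{Example}

\begin{thebibliography}{Sh79}

\bibitem[Ch]{Ch}
Z.~Chatzidakis,
\emph{Model theory of profinite groups having the Iwasawa property},
Illinois Journal of Mathematics \textbf{42}, 70--96 (1998).

\bibitem[DL]{DL}
F.~Dalla Volta and A.~Lucchini,
\emph{Finite groups that need more generators than any proper quotient},
Journal of the Australian Mathematical Society (Series A) \textbf{64}, 82--91 (1998).

\bibitem[Ga]{Ga}
W.~Gasch\"utz,
\emph{Praefrattinigruppen},
Archiv der Mathematik \textbf{13}, 418--426 (1962).

\bibitem[H1]{fund}
D.~Haran,
\emph{Fundaments of epimorphisms of profinite groups},
arXiv:2509.11296.

\bibitem[H2]{Ha}
D.~Haran,
\emph{On the uniqueness of the smallest embedding cover},
arXiv:2509.12766.

\bibitem[HL]{HL}
D.~Haran and A.~Lubotzky,
\emph{Embedding covers and the theory of Frobenius fields},
Israel Journal of Mathematics \textbf{41}, 181--202 (1982).

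\bibitem[HM]{HM}
K.H.~Hofmann and S.A.~Morris,
\emph{The Structure of Compact Groups},
De Gruyter Studies in Mathematics \textbf{25}, 3rd edition, 2013.

\bibitem[L]{Lee}
J.~Lee,
\emph{The embedding property for sorted profinite groups},
arXiv:2012.14149.

\bibitem[S1]{Sh72}
S.~Shelah,
\emph{Uniqueness and characterization of prime models over sets for totally transcendental first-order theories},
Journal of Symbolic Logic \textbf{37}, 107--113 (1972).

\bibitem[S2]{Sh79}
S.~Shelah,
\emph{On uniqueness of prime models},
Journal of Symbolic Logic \textbf{44}, 215--220 (1979).

\end{thebibliography}
\end{document}
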